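\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Sharp regularity of a kinetic boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

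\begin{abstract}
We consider the steady hard-sphere Boltzmann equation on a half-line. Every nonnegative solution with a Gaussian upper bound, of any amplitude and Mach number, is shown to be analytic in $x>0$, with weighted estimates of all orders up to the wall. We isolate the singular part of $\p_xF$, prove that $\p_xF$ is in weak $L^2$ near the wall, and give a necessary and sufficient condition for $\p_xF\in L^p$. The known range $p<2$ is optimal at every Mach number. For the phase transition problem, in which the wall emits a Maxwellian, we prove that near equilibrium the only $H^1$ solution is that Maxwellian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A solution of the cutoff Boltzmann equation loses regularity at a wall through the particles that graze it, and collisions pass this loss on to all other velocities. In bounded strictly convex domains, Guo-Kim-Tonon-Trescases \cite{GKTT} controlled the first derivatives by means of a kinetic weight. This paper concerns the basic flat case, the Knudsen layer, and asks exactly how regular it is as a function of the distance to the wall.

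The layer is described by
\begin{equation}\label{eq}
\begin{cases}
v_1\p_xF=Q(F,F), & x>0,\ v=(v_1,v_\parallel)\in\R^3,\\
F(0,v)=F_b(v), & v_1>0.
\end{cases}
\end{equation}
For hard spheres, $Q(F,G)=Q^+(F,G)-F\nu_G$, where
\[
Q^+(F,G)=\int_{\R^3}\int_{\Sp}|v-v_*|F(v')G(v_*')\,\dd\sigma\,\dd v_*,\qquad \nu_G=\int_{\R^3}|v-v_*|G(v_*)\,\dd v_* .
\]
Here $v'$ and $v_*'$ are $\frac{v+v_*}{2}\pm\frac{|v-v_*|}{2}\sigma$, and $\dd\sigma$ is the uniform probability measure. Other normalizations of $Q$ amount to rescaling $x$. Note that $Q^+$ is symmetric. We fix $u\in\R$ and write
\[
\xi=v-(u,0,0),\qquad M(v)=(2\pi)^{-3/2}e^{-|\xi|^2/2}.
\]
In the phase transition problem, $F_b$ is the Maxwellian emitted by the condensed phase; see \cite{Sone}.

The linearized problem was solved by Bardos-Caflisch-Nicolaenko \cite{BCN}. Small solutions of \eqref{eq} that converge to $M$ were constructed by Ukai-Yang-Yu \cite{UYY} for Mach numbers other than $0,\pm1$. The transition between evaporation and condensation, $|u|\ll1$, was treated by Liu-Yu \cite{LY} and Bernhoff-Golse \cite{BG}.

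The closest regularity result is that of H.~Chen \cite[Theorem 1]{Chen}. He takes $0<|u|\ll1$ and small, continuous, symmetric data that satisfy the two compatibility conditions of \cite{BG}. He proves that $\min\{1,x+|v_1|\}\,\p_xF$ is bounded, with decay in $x$ and $v$. From this he deduces that $\p_xF$ is in $L^p$ for $p<2$, and in $L^2$ away from the wall. Nazarov-Zumbrun \cite{NZ} proved that small solutions are $C^\infty$ in $x>0$ with values in a Hilbert space. For the time-dependent half-space problem, analyticity in the tangential variables is propagated \cite{CCD}.

On the side of singularities, Takata-Funagane \cite{TF} related the logarithmic divergence of macroscopic gradients to a jump of the distribution function across $v_1=0$ at the wall. For the linearized equation, I-K.~Chen and Hsia \cite{CH} proved an asymptotic formula for this divergence. Its occurrence was proved by Chen-Liu-Takata \cite{CLT} for thermal transpiration at large Knudsen number. For evaporation and condensation the jump is familiar from computations \cite{Sone}, but we know of no proof for hard spheres that it is nonzero.

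\subsection{Main result}

Fix $a>0$ and $q\ge0$, and set
\[
m(v)=\langle\xi\rangle^{-q}e^{-a|\xi|^2},\qquad \langle\xi\rangle=(1+|\xi|^2)^{1/2}.
\]
A solution is a measurable function $F$ which, for almost every $v$, is locally absolutely continuous in $x$ and satisfies \eqref{eq}. Pointwise statements about $F$ are meant for all $x$ and almost every $v$. Our only standing assumption is
\begin{equation}\label{H}
|F(x,v)|\le A\,m(v),\qquad \nu_F(x,v)\ge\nu_0\jv\qquad\text{for some } A,\nu_0>0 .
\end{equation}

\begin{remark}
The second condition holds for small perturbations of $M$. It also follows from the first one when $F\ge0$ and $F\not\equiv0$. Indeed, $\int v_1^2F\,\dd v$ is then a positive constant, so the upper bound gives $\int F\,\dd v\ge c>0$. Hence $\nu_F\ge c|v|-C$, and $\nu_F\ge r(c-Cr^3)$ for every $r>0$.
\end{remark}

\begin{definition}[Kinetic weight]
We set
\[
\mu(v)=\frac{|v_1|}{\jv},\qquad \alpha(x,v)=\min\{1,x+\mu(v)\},\qquad \ell(t)=\log\Big(2+\frac1t\Big).
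\]
\end{definition}

Let $\mathcal M$ be either zero or any Maxwellian with $\mathcal M\le Am$. We measure the size of the layer by
\[
E(x)=\sup_{y>\max\{0,x-1\}}\Big\|\frac{F(y,\cdot)-\mathcal M}{m}\Big\|_{L^\infty_v}\le 2A .
\]

\begin{theorem}\label{thm1}
Let $F$ be a solution satisfying \eqref{H}. Then $F$ is real analytic in $x>0$. There is $C=C(A,\nu_0,u,a,q)$ such that for all $k\ge1$,
\begin{equation}\label{Ck}
\alpha(x,v)\,\min\{1,x\}^{k-1}\,|\p_x^kF(x,v)|\le C^k\,k!\,E(x)\,m(v).
\end{equation}
\end{theorem}

\begin{remark}
The solutions of \cite{Chen} satisfy $|F-M|\lesssim\e e^{-\gamma x}m$ with $a=\frac14+\theta$ and $q=0$. Since $\min\{1,x+|v_1|\}\le\jv\alpha$, the case $k=1$ of \eqref{Ck} gives the weighted $C^1$ estimate of \cite{Chen}. It has the same rate $\gamma$, and allows every velocity exponent $\tilde\theta<\theta$ instead of $\tilde\theta\ll\theta$. No smallness, symmetry, continuity or uniqueness is assumed, and $u$ is arbitrary.
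\end{remark}

By \eqref{Ck}, the integrability of $\p_xF$ is in question only on $\Omega=(0,1)\times\R^3$. For $v_1\neq0$ the equation makes $F$ Lipschitz in $x$, so the trace $F_0=F(0,\cdot)$ exists. We write
\[
J=Q(F_0,F_0),\qquad \nu_b=\nu_{F_0}.
\]

\begin{theorem}\label{thm2}
Let $F$ be a solution satisfying \eqref{H}, and let $w(v)>0$ be continuous with $wm\lesssim\jv^{-4}$.

\smallskip\noindent
\textup{(i)} On $\Omega$,
\begin{equation}\label{expansion}
\Big|\p_xF-\one_{v_1>0}\frac{J(v)}{v_1}e^{-\nu_b(v)x/v_1}\Big|\le CE(0)\,m(v)\,\ell(x+\mu).
\end{equation}
\textup{(ii)} We have $w\p_xF\in L^{2,\infty}(\Omega)$. For $1\le p<\infty$,
\begin{equation}\label{criterion}
w\p_xF\in L^p(\Omega)\iff\int_{v_1>0}\frac{|wJ|^p}{\jv\,v_1^{p-1}}\,\dd v<\infty .
\end{equation}
Moreover, $\p_xF/m$ is bounded if and only if $J/(v_1m)$ is bounded on $\{v_1>0\}$.

\smallskip\noindent
\textup{(iii)} Suppose $F_b$ is continuous on $\{v_1\ge0\}$. Then the one-sided limits below exist, and
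\begin{equation}\label{jump}
j(v_\parallel):=J(0^+,v_\parallel)=\nu_b(0,v_\parallel)\big[F_0(0^-,v_\parallel)-F_0(0^+,v_\parallel)\big].
\end{equation}
As $\delta\to0$, for every continuous $\psi(v)$ of polynomial growth,
\begin{align}
\int_\delta^1\!\!\int_{\R^3}|w\p_xF|^2\,\dd v\,\dd x&=\log\frac1\delta\int_{\R^2}\frac{w^2j^2}{2\nu_b}\Big|_{v_1=0}\dd v_\parallel+o\Big(\log\frac1\delta\Big),\label{H1log}\\
\int_{\R^3}\psi\,\p_xF(\delta,v)\,\dd v&=\log\frac1\delta\int_{\R^2}\psi(0,v_\parallel)\,j\,\dd v_\parallel+o\Big(\log\frac1\delta\Big).\label{moment}
\end{align}
If $j\not\equiv0$, then $w\p_xF\notin L^p(\Omega)$ for every $p\ge2$.

\smallskip\noindent
\textup{(iv)} If $F_b$ is H\"older continuous, then $\p_xF\in L^2(\Omega)$ if and only if $j\equiv0$.
\end{theorem}

\begin{remark}
For the linearized equation, the leading term in \eqref{expansion} and the analogue of \eqref{moment} are due to \cite{CH}. Formula \eqref{H1log} identifies the blow-up rate of the local $H^1$ bound in \cite{Chen}.
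\end{remark}

It remains to decide whether $j$ vanishes. It can vanish: this happens for $F(x+1,v)$ whenever $F$ is a solution. The next theorem shows that it does not in the physical problem near equilibrium.

\begin{theorem}\label{thm3}
Let $\frac14<a<\frac12$.

\smallskip\noindent
\textup{(a)} Let $u\in\R$ and $0<\gamma<\gamma_*:=\inf_v\nu_M(v)/|v_1|$. For every small $\e>0$ there is a solution, invariant under rotations about the $v_1$-axis, such that $F_b$ is continuous on $\{v_1\ge0\}$, $|F-M|\le C\e e^{-\gamma x}m$, and $j\not\equiv0$.

\smallskip\noindent
\textup{(b)} Let $u=0$. There are $\e,\kappa,C>0$ with the following property. If $M_w$ is a Maxwellian and $F$ is a solution with $F_b=M_w$ and $|F-M|+|M_w-M|\le\e m$, then
\begin{equation}\label{rigid}
\sup_{x,v}\frac{e^{-\kappa x}|F-M_w|}{m}\le C\sup_{v_1=0}\frac{|j|}{\jv m}.
\end{equation}
In particular, either $F\equiv M_w$, or $\p_xF\in L^p(\Omega)$ exactly for $1\le p<2$.
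\end{theorem}

\begin{remark}
The conditions of \cite[Theorem 2.1]{BG} are necessary as well as sufficient for a small decaying solution. So for $0<|u|\ll1$ the solutions in (a) are among those studied in \cite{Chen}, and the range $p<2$ found there cannot be enlarged. In (b) the choice $u=0$ only fixes the reference state. Nothing is assumed about a limit as $x\to\infty$, so weak evaporation and weak condensation are both covered.
\end{remark}

\begin{remark}
For Maxwellian data far from equilibrium, Theorem \ref{thm2} reduces $H^1$ regularity to the question whether $j\equiv0$. We do not settle that question. We also do not study derivatives in $v$.
\end{remark}

\subsection{Difficulty and main idea}

\

\textbf{1. Analyticity.} A large solution has no known stability estimate, so we work on a slab of small width $\delta$. There $F$ changes appreciably only where $\mu\lesssim\delta$. For hard spheres, $v_1'$ is uniformly distributed on an interval, so these velocities contribute only $O(\delta\log\frac1\delta)$ to the collision operator. The slab problem is therefore a contraction at any amplitude. We insert a complex parameter by deforming the $x$ variable, as in Angenent's method for parabolic equations \cite{An}. Cauchy's estimate then gives \eqref{Ck}, including the kinetic weight.

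\textbf{2. Singular part.} By \eqref{Ck}, the nonlocal terms in the equation for $\p_xF$ are only logarithmically large. One integration along characteristics gives \eqref{expansion}.

\textbf{3. Nonvanishing of the jump.} This is the main difficulty. The condition $j\equiv0$ involves the unknown outgoing trace, and the linearized operator satisfies no maximum principle. We therefore look at large speeds. A Mellin transform in $|v|$ turns the linearized problem into a family of one-speed transport problems indexed by $s$. The far-field temperature appears as a pole at $s=2$, and the far-field velocity as a pole at $s=1$. In general the transform also has a square-root branch point at $s=2$. We show that $j\equiv0$ removes this branch point. The transform can then be continued to $s=1$, and energy identities force both residues to vanish. A compactness argument returns us to the nonlinear problem.

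\medskip
\textbf{Outline.} Section \ref{sec2} collects estimates for the collision operator and facts about convolution equations. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. The two parts of Theorem \ref{thm3} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Preliminary}\label{sec2}

\subsection{Properties of the collision operator}

\begin{lemma}\label{lem:avg}
Let $\varphi\ge0$ be nonincreasing on $(0,1]$, and let $\phi\ge0$ be integrable on $\R$. Then
\begin{align}
Q^+(m\varphi(\mu),m)+m\,\nu_{m\varphi(\mu)}&\lesssim\jv\,m\int_0^1\varphi,\label{avg}\\
Q^+(m\phi(v_1),m)&\lesssim m\int_\R\phi.\label{avg2}
\end{align}
If $|G|,|H|\le m$, then $Q^+(H,G)$ and $\nu_H$ are continuous on $\R^3$, and
\begin{equation}\label{sup}
\|Q^+(H,G)\|_{L^\infty}\lesssim\|H\|_{L^1}+\|H\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Conservation of energy gives $m(v')m(v_*')\le m(v)e^{-a|\xi_*|^2}$. Since $\sigma_1$ is uniformly distributed on $[-1,1]$, the component $v_1'$ is uniformly distributed on an interval of length $|v-v_*|$. Hence
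\[
|v-v_*|\int_{\Sp}\phi(v_1')\,\dd\sigma\le\int_\R\phi,
\]
and \eqref{avg2} follows.

Put $R=\jv\langle v_*\rangle$. Then $\langle v'\rangle\le R$, so $\varphi(\mu(v'))\le\varphi(|v_1'|/R)$. The last display with $\phi(t)=\one_{|t|\le R}\varphi(|t|/R)$ now bounds the gain term in \eqref{avg}. For the loss term, use $|v-v_*|\le R$ and polar coordinates. The mean of $\varphi(\mu)$ over the sphere of radius $r$ is at most $r^{-1}\langle r\rangle\int_0^1\varphi$.

Carleman's representation reads
\begin{equation}\label{carleman}
Q^+(H,G)(v)=\frac1\pi\int_{\R^3}\frac{H(v')}{|v-v'|}\Big(\int_{v+(v'-v)^\perp}G\Big)\dd v' .
\end{equation}
The inner integral is bounded, which gives \eqref{sup}. By \eqref{sup} and symmetry, $Q^+(H,G)$ is a uniform limit of gain terms of continuous compactly supported functions. Hence it is continuous. The function $\nu_H$ is Lipschitz.
\end{proof}

\subsection{Properties of the linearized operator}

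Here and in Sections \ref{sec5} and \ref{sec6} we take $\frac14<a<\frac12$. For $F=M(1+h)$, equation \eqref{eq} becomes $v_1\p_xh+Lh=\Gamma(h,h)$, where
\[
\Gamma(h,g)=M^{-1}Q(Mh,Mg),\qquad L=\nu-K,\qquad \nu=\nu_M,\qquad K=K_2-K_1,
\]
with $K_1h=\nu_{Mh}$ and $K_2h=2M^{-1}Q^+(Mh,M)$. By \eqref{carleman},
\begin{equation}\label{K2}
K_2h(\xi)=\frac2\pi\int_{\R^3}\frac{\mathsf G(\xi'\cdot\mathbf n)}{|\xi-\xi'|}h(\xi')\,\dd\xi',\qquad \mathbf n=\frac{\xi'-\xi}{|\xi'-\xi|},\qquad \mathsf G(t)=\frac{e^{-t^2/2}}{\sqrt{2\pi}} .
\end{equation}
The operator $L$ is symmetric and nonnegative in $L^2(M\dd v)$, and its kernel is spanned by $1$, $v$ and $|v|^2$; see \cite{Gl}. Also $\nu\simeq\jv$, $\nu\ge|\xi|$, and $\nu=|\xi|+O(|\xi|^{-1})$ at infinity.

Put $\varrho=m/M$, so that $\int\jv\varrho^2M\,\dd v<\infty$. Let $Y$ be the space of continuous functions $U(v)$ with finite norm $\sup|U|/(\jv\varrho)$.

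\begin{lemma}\label{lem:K}
\textup{(a)} We have $K_1\varrho+K_2\varrho\lesssim\varrho$, and $K:\varrho L^\infty\to Y$ is compact.

\noindent\textup{(b)} Let $u=0$. If $0\le N\lesssim\varrho$ and $0.99\,\nu N\le K_2N+C\jv^{7/2}$, then $N\lesssim\jv^{5/2}$.
\end{lemma}

\begin{proof}
(a) Since $M/m\lesssim e^{-c\xi_1^2}$, \eqref{avg2} gives $K_2\varrho\lesssim\varrho$. This step needs only $0<a<\frac12$. Also $K_1\varrho\lesssim\jv\lesssim\varrho$. By \eqref{K2}, the functions $Kh$ with $|h|\le\varrho$ are equicontinuous on compact sets. They are $O(\varrho)$, so they are precompact in $Y$.

(b) As $|v|\to\infty$, the law of $|v'|^2/|v|^2$ under $\dd\sigma$ tends to the uniform law on $[0,1]$. Dominated convergence gives
\[
\frac{K_2\jv^{5/2}}{\nu\jv^{5/2}}\to2\int_0^1t^{5/4}\,\dd t=\frac89 .
\]
Fix $b\in(\frac12-a,\frac12)$ and let $\Psi=\jv^{5/2}+\delta e^{b|v|^2}$. By the proof of (a), $K_2e^{b|v|^2}\lesssim e^{b|v|^2}$. So $K_2\Psi\le0.9\,\nu\Psi$ outside a ball that does not depend on $\delta$. The finite number $\Lambda=\sup N/\Psi$ therefore satisfies $\Lambda\le\frac{0.9}{0.99}\Lambda+C'$, with $C'$ independent of $\delta$. Let $\delta\to0$.
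\end{proof}

\subsection{Convolution equations}

Let $Z$ be a complex Banach space. For $x\ne0$, let $\mathbf k(x)$ be a compact operator on $Z$, norm continuous in $x$, with
\begin{equation}\label{kbound}
\|\mathbf k(x)\|\lesssim\ell(|x|)e^{-\gamma_1|x|}.
\end{equation}
Put $\tilde{\mathbf k}(z)=\int e^{zx}\mathbf k(x)\,\dd x$ for $|\re z|<\gamma_1$. We call $z$ a \emph{root} if $I-\tilde{\mathbf k}(z)$ is not invertible. By the Riemann-Lebesgue lemma and the analytic Fredholm theorem, each closed substrip contains finitely many roots. We call $\gamma\in(-\gamma_1,\gamma_1)$ \emph{admissible} if no root has real part $\gamma$.

Let $\cX_\gamma=e^{-\gamma x}C_b(\R;Z)$ and $\cX^+_\gamma=e^{-\gamma x}C_b([0,\infty);Z)$. A function on the half-line is extended by zero before it is convolved.

\begin{lemma}\label{lem:conv}
Let $\gamma<\gamma'$ be admissible.

\noindent\textup{(a)} The operator $U\mapsto U-\mathbf k*U$ is invertible on $\cX_\gamma$ and Fredholm on $\cX_\gamma^+$.

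\noindent\textup{(b)} Let $y\in\cX_\gamma\cap\cX_{\gamma'}$. The solutions of $U-\mathbf k*U=y$ in $\cX_\gamma$ and in $\cX_{\gamma'}$ differ by a finite sum of solutions $e^{-zx}P(x)$ of the homogeneous equation. Here $P$ is a polynomial and $z$ is a root with $\gamma<\re z<\gamma'$.
\end{lemma}

For matrix kernels this is classical \cite{GK}. A proof is given in Appendix \ref{app}.

\section{Analyticity and weighted $C^k$ estimate}\label{sec3}

\subsection{The problem on a thin slab}

Let $I=[x_0,x_0+\delta]\subset[0,\infty)$ with $\delta\le1$. Set
\[
F^0=F(x_0,\cdot),\qquad E_I=\sup_{I\times\R^3}\frac{|F-\mathcal M|}{m},\qquad \varphi_\delta(t)=\min\Big\{1,\frac\delta t\Big\},\qquad \|H\|=\sup_{I\times\R^3}\frac{|H|}{m\,\varphi_\delta(\mu)} .
\]

\begin{lemma}\label{lem:slab}
There is $\delta_0=\delta_0(A,\nu_0,u,a,q)\in(0,1]$ such that the following holds for $\delta\le\delta_0$. The function $F(\cdot,v)-F^0(v)$ extends holomorphically to the disc of radius $\delta/4$ about the midpoint of $I$. It is bounded there by $CE_I\,m\,\varphi_\delta(\mu)$.
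\end{lemma}

\begin{proof}
Write $Q(F,F)=Q(F-\mathcal M,F)+Q(\mathcal M,F-\mathcal M)$. Then \eqref{avg} gives $|Q(F,F)|\lesssim E_I\jv m$ on $I$. Together with $|F-F^0|\le2E_Im$, the equation yields
\begin{equation}\label{osc}
\|F-F^0\|\le C_0E_I .
\end{equation}

Let $d(y)=\operatorname{dist}(y,\p I)$. For $\tau\in\C$ with $|\tau|<\frac12$, put $\beta(y)=1+\tau d'(y)$, so that $\re\beta\ge\frac12$ and $|\beta|\le\frac32$. We solve $v_1\p_yG=\beta\,Q(G,G)$ on $I$, with the same incoming values as $F$ at both ends. For $H=G-F^0$, the equation is
\begin{equation}\label{slab}
v_1\p_yH+\beta\nu_{F^0}H=\beta\big[Q(F^0,F^0)+\mathcal P(H)\big],
\end{equation}
where
\[
\mathcal P(H)=2Q^+(F^0,H)+Q^+(H,H)-(F^0+H)\nu_H .
\]
Let $\mathcal S_\tau(H)$ solve the linear equation obtained by freezing the right side of \eqref{slab}, with these incoming values.

A source bounded by $\jv m$ contributes to Duhamel's formula at most
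\[
\jv m\int_0^\delta\frac{1}{|v_1|}e^{-\nu_0t/(2\mu)}\,\dd t\lesssim m\,\varphi_\delta(\mu).
\]
Hence, after enlarging $C_0$, we have $\|\mathcal S_\tau(0)\|\le C_0E_I$. Since $\int_0^1\varphi_\delta=\delta(1+\log\frac1\delta)$, \eqref{avg} gives
\[
\|\mathcal S_\tau(H)-\mathcal S_\tau(\tilde H)\|\le C\delta\Big(1+\log\frac1\delta\Big)\big(A+\|H\|+\|\tilde H\|\big)\|H-\tilde H\|.
\]
Recall that $E_I\le2A$. For $\delta\le\delta_0$, the map $\mathcal S_\tau$ is therefore a contraction of the ball $\|H\|\le2C_0E_I$ into itself. Its fixed point $H_\tau$ is a uniform limit of iterates that are holomorphic in $\tau$, so it is holomorphic in $\tau$.

For real $\tau$, the map $y\mapsto y+\tau d(y)$ is a bi-Lipschitz bijection of $I$ that fixes the endpoints. Thus $F(y+\tau d(y),v)-F^0(v)$ solves \eqref{slab} with the prescribed incoming values. It lies in the ball by \eqref{osc}, so it equals $H_\tau$. At the midpoint we have $d=\delta/2$, and the lemma follows.
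\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Given $x>0$, apply Lemma \ref{lem:slab} to the interval centered at $x$ of length $\delta=\delta_0\min\{1,x\}$. Then $E_I\le E(x)$, and Cauchy's estimate gives
\[
|\p_x^kF(x,v)|\le C\,k!\Big(\frac4\delta\Big)^kE(x)\,m\,\varphi_\delta(\mu).
\]
Since $\varphi_\delta(\mu)/\delta=1/\max\{\delta,\mu\}\le2/(\delta_0\alpha)$, this is \eqref{Ck}. \qed

\section{The singular part of $\p_xF$ and the $W^{1,p}$ estimate}\label{sec4}

We use that $\ell$ is decreasing, that $\int_0^t\ell\lesssim t\ell(t)$, and that $\ell(\theta t)\le\ell(t)+\log\frac1\theta$ for $0<\theta\le1$.

\subsection{Proof of Theorem \ref{thm2}(i)}

By Theorem \ref{thm1} we may differentiate \eqref{eq}. The function $D=\p_xF$ satisfies
\begin{equation}\label{Deq}
v_1\p_xD+\nu_FD=S:=2Q^+(D,F)-F\nu_D .
\end{equation}
Applying \eqref{avg} with $\varphi(t)=1/\min\{1,x+t\}$, we get
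\begin{equation}\label{Sbound}
|S|+m|\nu_D|\lesssim E(0)\,\jv\,m\,\ell(x).
\end{equation}

\textit{Case $v_1<0$.} Since $D$ is bounded at infinity, we may integrate \eqref{Deq} from there. Using $x+\mu t\ge(x+\mu)\min\{1,t\}$, we obtain
\[
|D(x,v)|\lesssim E(0)\,m\int_0^\infty e^{-\nu_0t}\ell(x+\mu t)\,\dd t\lesssim E(0)\,m\,\ell(x+\mu).
\]

\textit{Case $v_1>0$.} For $x\le1$ we have $|D|\lesssim m/x$ by \eqref{Ck}, and $|\nu_F-\nu_b|\lesssim E(0)\jv x\ell(x)$ by \eqref{Sbound}. So we may freeze the collision frequency:
\[
|v_1\p_xD+\nu_bD|\lesssim E(0)\,\jv\,m\,\ell(x).
\]
By \eqref{sup}, $D(0^+,v)=J(v)/v_1$. Hence the left side of \eqref{expansion} is at most
\[
CE(0)\,m\int_0^x\frac1\mu e^{-\nu_0(x-y)/\mu}\ell(y)\,\dd y .
\]
If $x\le\mu$, the integral is at most $\mu^{-1}\int_0^\mu\ell\lesssim\ell(\mu)$. If $x>\mu$, splitting it at $y=x/2$ bounds it by
\[
C\ell(x/2)+C\frac x\mu e^{-\nu_0x/(2\mu)}\ell(x)\lesssim\ell(x).
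\]
In both cases it is $O(\ell(x+\mu))$. \qed

\subsection{Proof of Theorem \ref{thm2}(ii)--(iv)}

\textit{Proof of \textup{(ii)}.} On $\Omega$ we have $|wD|\lesssim\jv^{-4}/(x+\mu)$. So the set $\{|wD|>\Lambda\}$ is contained in
\[
\big\{x\le C\Lambda^{-1}\langle v_\parallel\rangle^{-4},\ |v_1|\le C\Lambda^{-1}\langle v_\parallel\rangle^{-3}\big\},
\]
which has measure $O(\Lambda^{-2})$. This proves the weak $L^2$ bound.

The error in \eqref{expansion}, multiplied by $w$, belongs to $L^p(\Omega)$ for every $p<\infty$. For the leading term,
\[
\int_0^1\Big|\frac{J}{v_1}e^{-\nu_bx/v_1}\Big|^p\dd x=\frac{|J|^p}{v_1^{p-1}}\cdot\frac{1-e^{-p\nu_b/v_1}}{p\,\nu_b}.
\]
Since $\nu_b\simeq\jv$ and $\nu_b/v_1\ge\nu_0$, this proves \eqref{criterion}.

If $D/m$ is bounded, then so is $J/(v_1m)=D(0^+,\cdot)/m$. Conversely, suppose $|J|\lesssim v_1m$ for $v_1>0$. Then $|D|\lesssim m\ell(\mu)$ by \eqref{expansion} and \eqref{Ck}. Hence $|S|\lesssim\jv m$ by \eqref{avg}, and \eqref{Deq} gives $|D|\lesssim m$.

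\smallskip
\textit{Proof of \textup{(iii)}.} We have $J=Q^+(F_0,F_0)-\nu_bF_0$, where $Q^+(F_0,F_0)$ and $\nu_b$ are continuous on $\R^3$. So $J$ extends continuously from $\{v_1>0\}$ to $\{v_1\ge0\}$. For $v_1<0$, \eqref{expansion} gives $|J|\lesssim|v_1|m\ell(\mu)$, which tends to zero with $v_1$. Thus $\nu_bF_0(0^-,v_\parallel)=Q^+(F_0,F_0)(0,v_\parallel)$, and \eqref{jump} follows.

Let $\Psi$ be continuous on $\{v_1\ge0\}$ with $|\Psi|\lesssim\jv^{-4}$. Dominated convergence in $v_\parallel$ gives
\[
\frac{1}{\log(1/\delta)}\int_{v_1>0}\frac{\Psi(v)}{v_1}e^{-\nu_b\delta/v_1}\,\dd v\to\int_{\R^2}\Psi(0,v_\parallel)\,\dd v_\parallel\qquad\text{as }\delta\to0 .
\]
The choice $\Psi=\psi J$ yields \eqref{moment}. The choice $\Psi=w^2J^2/(2\nu_b)$, with $2\delta$ in place of $\delta$, yields \eqref{H1log}. In both cases the error in \eqref{expansion} is of lower order. If $j\not\equiv0$, the integral in \eqref{criterion} diverges for $2\le p<\infty$, and $wD$ is unbounded.

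\smallskip
\textit{Proof of \textup{(iv)}.} For hard spheres, $Q^+(G,G)\in H^1(\R^3)$ whenever $|G|\lesssim m$; see \cite{BD}. So $v_1\mapsto Q^+(F_0,F_0)(v_1,\cdot)$ is H\"older continuous with values in $L^2(\R^2)$. The same holds for $\nu_bF_b$ on $v_1\ge0$, by interpolation between the H\"older and Gaussian bounds. If $j\equiv0$, then $\|J(v_1,\cdot)\|_{L^2(\R^2)}\lesssim v_1^\theta$ for some $\theta>0$ and $0<v_1\le1$. Hence \eqref{criterion} applies with $p=2$ and $w=1$. The converse is contained in (iii). \qed

\section{The linearized problem on the line and solutions with a jump}\label{sec5}

\subsection{The linearized problem on $\R$}

Let $Z_\gamma$ be the space of measurable functions $h(x,v)$ on $\R\times\R^3$ with $\|h\|_\gamma=\sup e^{\gamma x}|h|/\varrho<\infty$. When $u=0$, we also use
\[
\chi_1=|v|^2-5,\qquad\chi_2=v_2,\qquad\chi_3=v_3,
\]
and the solutions $B_l\perp\ker L$ of $LB_l=v_1\chi_l$. They exist in $\varrho L^\infty$ by Lemma \ref{lem:K}(a) and the Fredholm alternative. By Lemma \ref{lem:K}(b), $|B_l|\lesssim\jv^{5/2}$. By rotation invariance, $B_1$ is a radial function times $v_1$, and $B_l$ is a radial function times $v_1v_l$ for $l=2,3$.

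\begin{lemma}\label{lem:line}
Let $|\gamma|<\gamma_*$, with $\gamma$ outside a discrete set. For $S\in\jv Z_\gamma$, the equation
\begin{equation}\label{line}
v_1\p_xh+Lh=S,\qquad x\in\R,
\end{equation}
has a unique solution $h=\mathcal G_\gamma S\in Z_\gamma$, and $\|h\|_\gamma\lesssim\|S/\jv\|_\gamma$. Moreover, $Kh$ is continuous in $x$ with values in $Y$.

If $u=0$, there is $\kappa\in(0,0.01]$ such that $\mathcal G_{\pm\kappa}$ exist and, for $S\in\jv(Z_\kappa\cap Z_{-\kappa})$, the difference $\mathcal G_{-\kappa}S-\mathcal G_\kappa S$ has the form
\begin{equation}\label{P}
P=c_0+b\cdot v+c|v|^2+\sum_{l=1}^3d_l(x\chi_l-B_l).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sT(x)=\one_{xv_1>0}|v_1|^{-1}e^{-\nu x/v_1}$. In $Z_\gamma$, equation \eqref{line} is equivalent to $h=\sT*(Kh+S)$. Any $h\in\sT*(\jv Z_\gamma)$ satisfies, locally in $x$,
\begin{equation}\label{modulus}
|h(x,v)-h(x+\delta,v)|\lesssim\varrho\,\varphi_\delta(\mu).
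\end{equation}
By \eqref{avg}, $Kh$ is then continuous with values in $Y$. So \eqref{line} is equivalent to the equation
\[
U-\mathbf k*U=K(\sT*S),\qquad \mathbf k(x)=K\sT(x),
\]
for $U=Kh\in\cX_\gamma$, with $Z=Y$.

For $\gamma_1<\gamma_*$ we have $\jv\sT(x)\lesssim e^{-\gamma_1|x|}/(|x|+\mu)$. Thus \eqref{kbound} follows from \eqref{avg}, and $\mathbf k(x)$ is compact by Lemma \ref{lem:K}. Since $\tilde{\mathbf k}(z)=K(\nu-zv_1)^{-1}$, a number $z$ is a root exactly when $L\psi=zv_1\psi$ for some nonzero $\psi\in\varrho L^\infty$. Roots are real. Otherwise, pairing with $\psi$ in $L^2(M\dd v)$ gives $(L\psi,\psi)=0$, hence $L\psi=0$ and $\psi=0$. The first assertion now follows from Lemma \ref{lem:conv}(a).

Let $u=0$, and choose $\kappa$ so that $0$ is the only root in $[-\kappa,\kappa]$. By Lemma \ref{lem:conv}(b), the difference is a polynomial solution $\sum_{n\le N}P_nx^n$ with, say, $P_N\neq0$. Thus $LP_N=0$ and $LP_{n-1}=-nv_1P_n$. If $N\ge1$, then $v_1P_N\perp\ker L$, which means that $P_N$ is in the span of the $\chi_l$. If $N\ge2$, then also $v_1P_{N-1}\perp\ker L$, so
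\[
(LP_{N-1},P_{N-1})=-N(P_N,v_1P_{N-1})=0 .
\]
This forces $P_N=0$. Hence $N\le1$, and \eqref{P} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}(a)}

After increasing $\gamma$ slightly, we may assume that $\mathcal G_\gamma$ exists. Put $h^0=\e\varrho\,\one_{x>0}\one_{v_1>0}e^{-\nu x/v_1}$, so that $\|h^0\|_\gamma\le\e$. By \eqref{avg} and the contraction principle, for small $\e$ the equation
\[
h^1=\mathcal G_\gamma\big[Kh^0+\one_{x>0}\Gamma(h^0+h^1,h^0+h^1)\big]
\]
has a unique solution with $\|h^1\|_\gamma\le C\e$. By uniqueness it is invariant under rotations about the $v_1$-axis. With $h=h^0+h^1$, the function $F=M(1+h)$ solves \eqref{eq} on $x>0$ and has the stated decay.

The source vanishes for $x<0$. Hence, for $v_1>0$,
\[
h^1(0,v)=\int_0^\infty e^{-\nu t}Kh^1(-v_1t,v)\,\dd t .
\]
This is continuous on $\{v_1\ge0\}$, and $\nu h^1=Kh^1$ at $x=0$, $v_1=0^+$. So $F_b$ is continuous. At $x=0^+$ and $v_1=0^+$, Lemma \ref{lem:K}(a) gives
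\[
\frac jM=-\e\nu\varrho+Kh^0+\Gamma(h,h)\le-\e\varrho\,\big(\nu-C-C\e\jv\big).
\]
For small $\e$ and large $|v_\parallel|$, the right side is negative. \qed

\section{Nonvanishing of the jump for Maxwellian data}\label{sec6}

In this section $u=0$, and $\kappa$ is as in Lemma \ref{lem:line}. The core of the proof is the following linear statement.

\begin{proposition}\label{prop}
Let $h$ solve $v_1\p_xh+Lh=0$ for $x>0$, with $|h|\lesssim e^{\kappa x}\varrho$. Suppose that
\begin{equation}\label{nojump}
h(0,v)=0\ \text{ for }v_1>0,\qquad Kh(0,v)=0\ \text{ for }v_1=0 .
\end{equation}
Then $h\equiv0$.
\end{proposition}

\subsection{Mellin transform in the speed}

Write $v=r\omega$ with $\omega\in\Sp$, and let $\dd\omega$ be the surface measure. Define
\[
\hat g(s,\omega)=\int_1^\infty g(r\omega)\,r^{-s-1}\,\dd r,\qquad \cK_s\phi(\omega)=\frac2\pi\int_{\Sp}(\omega\cdot\omega')_+^{s+1}\phi(\omega')\,\dd\omega' .
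\]

\begin{lemma}\label{lem:mellin}
Let $|g|\le\jv^{5/2}$. The functions
\[
\widehat{(Kg/r)}-\cK_s\hat g\qquad\text{and}\qquad\widehat{(\nu g/r)}-\hat g,
\]
defined for $\re s>\frac52$, extend holomorphically to $\re s>\frac45$. The extensions are bounded locally uniformly in $s$, and uniformly in $\omega$ and $g$.
\end{lemma}

\begin{proof}
Both $(\nu/r-1)g$ and $K_1g/r$ are $O(r^{1/2})$, so only $K_2$ needs attention. In \eqref{K2}, write $v'=r'\omega'$ and $t=v'\cdot\mathbf n$. Where $r'\le2$ or $|t|>r'/2$, we have $\mathsf G(t)|g(v')|\lesssim e^{-r'^2/10}$. This region contributes a bounded function of $v$, which is harmless.

In the remaining region, fix $\omega$ and $v'$ and integrate in $r$ first. Let $\theta$ and $\beta$ be the angles at $0$ and at $v'$ of the triangle with vertices $0$, $v$, $v'$. Then $t=r'\cos\beta$, and the law of sines gives
\[
\frac{r'}r=\cos\theta+\cot\beta\sin\theta,\qquad\frac{\dd r}{|v-v'|}=\frac{r\,\dd\beta}{r'\sin\beta}.
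\]
In this region $r\ge r'\sin\beta\ge1$ automatically. Therefore
\[
\int_1^\infty r^{-s-2}\,\frac{\mathsf G(t)\one_{|t|\le r'/2}}{|v-v'|}\,\dd r=r'^{-s-3}\int_{|t|\le r'/2}(\cos\theta+\cot\beta\sin\theta)_+^{s+1}\frac{\mathsf G(t)}{\sin^2\beta}\,\dd t .
\]
Here $\cot\beta=t/\sqrt{r'^2-t^2}$ is odd in $t$, and $\sin^2\beta=1-t^2/r'^2$. For $\re s>\frac45$, the function $y\mapsto y_+^{s+1}$ is locally $C^{1,4/5}$. We expand it at $y=\cos\theta$, and the linear term integrates to zero. So the last integral equals $(\omega\cdot\omega')_+^{s+1}+O(r'^{-9/5})$.

We now multiply by $\frac2\pi g(v')$ and integrate over $r'\ge2$. The main term gives $\cK_s\hat g$, up to the harmless range $1\le r'\le2$. The error is holomorphic in $s$, and its integral converges for $\re s>\frac45$ because $\frac52-\frac95<\frac45$.
\end{proof}

\subsection{The one-speed problem}

Let $L_s=I-\cK_s$, and let $(\cdot,\cdot)$ now denote the product in $L^2(\Sp)$. By the Funk-Hecke formula, $L_s$ acts on spherical harmonics of degree $n$ as multiplication by $\lambda_n(s)=1-4\int_0^1t^{s+1}\mathsf P_n(t)\,\dd t$, where $\mathsf P_n$ is the Legendre polynomial. Thus
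\begin{equation}\label{eig}
\lambda_0=\frac{s-2}{s+2},\qquad\lambda_1=\frac{s-1}{s+3},\qquad\lambda_2=1-\frac{4(s+1)}{(s+2)(s+4)} .
\end{equation}
For real $s\ge1$ and $n\ge2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eig2}
|1-\lambda_n|\le\frac{4}{\sqrt{(2s+3)(2n+1)}}\le\frac45 .
\end{equation}

Put $\phi^\sharp(\omega)=\phi(-\omega_1,\omega_2,\omega_3)$, and let $\phi_{\rm ev}$ and $\phi_{\rm od}$ be the even and odd parts of $\phi$ under $\sharp$. The operator $L_s$ commutes with $\sharp$. For $s\ge1$ it is nonnegative on odd functions, since they have no component of degree $0$.

We work in two invariant sectors, indexed by $i$:
\[
i=0:\ \ \fe=1,\ s_0=2;\qquad\qquad i=1:\ \ \fe=\omega_2,\ s_0=1 .
\]
Sector $i$ is the space $Z$ of functions $\fe(\omega)\varphi(\omega_1)$ in $L^1(\Sp)$. The functions $\fe$ and $\omega_1\fe$ are harmonics of degrees $i$ and $i+1$. On sector $i$, the operator $L_{s_0}$ is nonnegative with kernel $\C\fe$. For $s>s_0$, the $L^2$ norm of $\cK_s$ on the sector is less than $1$.

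Define
\[
\sT_0(x)=\one_{x\omega_1>0}\frac{e^{-x/\omega_1}}{|\omega_1|},\qquad \cW_s\phi=\phi-\sT_0*\cK_s\phi,\qquad\cB\psi=\one_{\omega_1>0}e^{-x/\omega_1}\psi .
\]
For functions on $x\ge0$ that grow more slowly than $e^{x/2}$, the problem
\[
\omega_1\p_x\phi+L_s\phi=S,\qquad\phi(0,\omega)=\psi(\omega)\ \text{ for }\omega_1>0,
\]
is equivalent to $\cW_s\phi=\sT_0*S+\cB\psi$. Since $\cK_s:L^1(\Sp)\to C(\Sp)$ is compact, the kernel $\mathbf k=\sT_0\cK_s$ satisfies the hypotheses of Lemma \ref{lem:conv} with $\gamma_1=1$. Its roots are the $z$ for which $L_s\psi=z\omega_1\psi$ has a nonzero solution.

\begin{lemma}\label{lem:one}
\textup{(a)} Let $s\ge1$, $0<\gamma<1$ and $L_s\chi=0$. If $\phi\in\cX^+_\gamma$ and $\cW_s\phi=\cB\chi$, then $\phi=0$ and $\chi=0$.

\noindent\textup{(b)} There is $\gamma\in(0,\kappa]$ with the following two properties. In sector $0$, for $1\le s\le2$, no root has $0<|\re z|\le\gamma$. In both sectors, for $s=s_0$, the only root with $|\re z|\le\gamma$ is $z=0$.
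\end{lemma}

\begin{proof}
(a) We may assume that $\phi$ and $\chi$ are real. The equation gives $|\phi|\lesssim e^{-\gamma x}$. We first derive a variant of the quadratic identity of the classical Milne problem (cf.\ \cite{Hopf}). The function $\Theta(x,y)=(\omega_1\phi(x),\phi^\sharp(y))$ satisfies
\[
-\p_x\Theta=\p_y\Theta=(L_s\phi(x),\phi^\sharp(y)).
\]
So $\Theta$ is constant along diagonals. It tends to zero along them, hence $\Theta\equiv0$. It follows that $(L_s\phi,\phi^\sharp)=0$ for every $x$, that is, $(L_s\phi,\phi)=2(L_s\phi_{\rm od},\phi_{\rm od})$.

The flux $(\omega_1\phi,\chi)$ is constant and decays, so it vanishes. Also $(\omega_1\chi,\chi)=0$, since by \eqref{eig} and \eqref{eig2} the function $\chi$ is constant or linear. The energy identity therefore gives
\[
\big(\omega_1(\phi(0)-\chi),\phi(0)-\chi\big)=(\omega_1\phi(0),\phi(0))=4\int_0^\infty(L_s\phi_{\rm od},\phi_{\rm od})\,\dd x .
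\]
The left side is nonpositive, so $L_s\phi_{\rm od}=0$. The odd part of the equation now gives $\p_x\phi_{\rm ev}=0$, so $\phi_{\rm ev}=0$. The even part then gives $\phi_{\rm od}=0$. Finally $\chi=0$, because it vanishes for $\omega_1>0$.

(b) For $s=s_0$ we have $L_s\ge0$, so the roots are real, as in Lemma \ref{lem:line}. They are also isolated. This gives the second property.

Now let $i=0$ and $1\le s\le2$, and suppose $L_s\psi=z\omega_1\psi$ with $\psi\ne0$ and $\re z\neq0$. We first show that $z$ is real. The numbers $(L_s\psi,\psi)$, $(\omega_1\psi,\psi)$ and $(L_s\psi,\psi^\sharp)$ are real, while $(\omega_1\psi,\psi^\sharp)$ is imaginary. If $z\notin\R$, this forces $(L_s\psi,\psi)=(L_s\psi,\psi^\sharp)=0$. Then $L_s\psi_{\rm od}=0$, and $\psi=0$ as in (a).

So we may take $z$ and $\psi$ real. The moments $\psi_n=(\psi,\mathsf P_n(\omega_1))$ satisfy
\[
\lambda_0\psi_0=z\psi_1,\qquad 3\lambda_1\psi_1=z(\psi_0+2\psi_2),\qquad5\lambda_2\psi_2=z(2\psi_1+3\psi_3).
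\]
The first two equations give $z^2\psi_0(\psi_0+2\psi_2)=3\lambda_0\lambda_1\psi_0^2\le0$. Hence $|\psi_0|\le2|\psi_2|$. By \eqref{eig}, $|\lambda_0|\le\frac13$ and $\lambda_2\ge\frac7{15}$. Therefore
\[
|z\psi_1|\le\tfrac23|\psi_2|\le\tfrac27|z|\,(2|\psi_1|+3|\psi_3|),
\]
and so $|\psi_1|\le2|\psi_3|$. Thus $\psi$ is controlled by its part $\psi_{\ge2}$ of degree at least $2$. By \eqref{eig2},
\[
\|\psi\|_{L^2}\lesssim\|\psi_{\ge2}\|_{L^2}\le5\|L_s\psi\|_{L^2}\le5|z|\,\|\psi\|_{L^2}.
\]
This bounds $|z|$ from below, uniformly in $s$.
\end{proof}

We fix this $\gamma$. Next we describe the two slow modes for $s$ near $s_0$. We seek a solution of $L_s\psi=z\omega_1\psi$ of the form $\psi=\fe+\psi^\perp$ with $\psi^\perp\perp\fe$. For $(s,z)$ near $(s_0,0)$, the component of the equation orthogonal to $\fe$ has a unique holomorphic solution
\[
\psi^\perp=\frac{z\,\omega_1\fe}{\lambda_{i+1}(s)}+O(z^2).
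\]
The component along $\fe$ becomes
\[
\lambda_i(s)\|\fe\|_{L^2}^2=\frac{z^2\|\omega_1\fe\|_{L^2}^2}{\lambda_{i+1}(s)}+O(z^4),
\]
and it is even in $z$ because of the symmetry $\sharp$. Since $\lambda_i'(s_0)>0$, it is equivalent to
\[
z^2=\Lambda(s),\qquad\text{with $\Lambda$ holomorphic},\quad\Lambda(s_0)=0,\quad\Lambda'(s_0)>0 .
\]
Let $\psi_z$ be the corresponding solution, and put $\phi_z=e^{-zx}\psi_z$. The functions
\[
\Phi_1=\frac{\phi_z+\phi_{-z}}{2},\qquad\Phi_2=\frac{\phi_z-\phi_{-z}}{2z}
\]
are even in $z$, and hence holomorphic in $s$. They solve the homogeneous one-speed equation, so $\cW_s\Phi_l=\cB\Phi_l(0)\in\cX_\gamma^+$. We have
\begin{equation}\label{modes}
\phi_z=\Phi_1+z\Phi_2,\qquad\Phi_1|_{s=s_0}=\fe,\qquad\Phi_2|_{s=s_0}=\frac{\omega_1\fe}{\lambda_{i+1}(s_0)}-x\fe .
\end{equation}

Let $\omega^0=(0,1,0)$. For $s$ near $s_0$, define $\mathcal V_s:\cX_\gamma^+\times\C^2\to\cX_\gamma^+\times\C$ by
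\[
\mathcal V_s(\tilde\phi,c_1,c_2)=\big(\cW_s\phi,\ \cK_s\phi(0,\omega^0)\big),\qquad\phi=\tilde\phi+c_1\Phi_1+c_2\Phi_2 .
\]

\begin{lemma}\label{lem:V}
The operator $\mathcal V_{s_0}$ is injective. For $s$ near $s_0$, the operator $\mathcal V_s$ has a left inverse that is holomorphic in $s$.
\end{lemma}

\begin{proof}
Let $(\tilde\phi,c_1,c_2)$ be a real element of the kernel. If $c_2=0$, it vanishes by Lemma \ref{lem:one}(a). Otherwise we normalize $c_2=-1$.

Write $\phi=\fe\varphi$ and $\phi^\pm=\fe\max\{\pm\varphi,0\}$. The operator $\cK_{s_0}$ preserves the cone $\{\fe\varphi:\varphi\ge0\}$. For $i=1$ this holds because, when $\omega_2,\omega_2'>0$, reflecting $\omega_2'$ decreases $\omega\cdot\omega'$. Multiplying the equation by $-\phi^-$, we get
\[
\frac12\frac{\dd}{\dd x}(\omega_1\phi^-,\phi^-)=-(L_{s_0}\phi^-,\phi^-)-(\cK_{s_0}\phi^+,\phi^-)\le0 .
\]
By \eqref{modes}, $|\phi^-|\le|\tilde\phi|\lesssim e^{-\gamma x}$ for large $x$. Hence $(\omega_1\phi^-,\phi^-)\ge0$ at $x=0$. The incoming values vanish, so $\phi^-(0)=0$, that is, $\varphi(0,\cdot)\ge0$. Now
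\[
0=\cK_{s_0}\phi(0,\omega^0)=\frac2\pi\int_{\Sp}(\omega_2)_+^{s_0+1}\,\fe\,\varphi(0,\omega_1)\,\dd\omega
\]
forces $\phi(0)=0$. But the flux $(\omega_1\phi,\fe)$ is constant in $x$, and its limit at infinity is $-\|\omega_1\fe\|_{L^2}^2/\lambda_{i+1}(s_0)\ne0$. This is a contradiction.

By Lemmas \ref{lem:conv}(a) and \ref{lem:one}(b), $\mathcal V_{s_0}$ is Fredholm. Being injective, it has a bounded left inverse $V$. Then $(V\mathcal V_s)^{-1}V$ is a holomorphic left inverse of $\mathcal V_s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Fix a smooth function $\zeta(x)$ that vanishes for $x\le\frac12$ and equals $1$ for $x\ge1$.

\smallskip
\textit{Step 1. Behavior at infinity.} We have $\zeta h=\mathcal G_{-\kappa}(v_1\zeta'h)$. By Lemma \ref{lem:line}, $h=P+g$, with $P$ as in \eqref{P} and $|g|\lesssim e^{-\kappa x}\varrho$. The function $g$ solves the homogeneous equation with incoming values $-P(0,\cdot)=O(\jv^{5/2})$.

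Let $N(v)=\sup_xe^{\kappa x}|g(x,v)|$. Since $\nu-\kappa|v_1|\ge0.99\,\nu$, Duhamel's formula gives $0.99\,\nu N\le K_2N+C\jv^{7/2}$. By Lemma \ref{lem:K}(b),
\begin{equation}\label{gbound}
|g|\lesssim e^{-\kappa x}\jv^{5/2}.
\end{equation}

Rotations about the $v_1$-axis preserve the hypotheses. So in Steps 2--4 we may replace $h$, $g$ and $P$ by their azimuthal Fourier components in sector $0$ or sector $1$. With $P_0=P(0,\cdot)$, this gives
\[
P_0=c_0+b_1v_1+c|v|^2-d_1B_1\quad(i=0),\qquad\qquad P_0=b_2v_2-d_2B_2\quad(i=1).
\]

\smallskip
\textit{Step 2. The transformed problem.} We divide the equation for $g$ by $r$ and apply Lemma \ref{lem:mellin}. We do the same with the identity $Kh(0,r\omega^0)=0$ from \eqref{nojump}. For $s>\frac52$ we obtain
\begin{align}
\cW_s\hat g&=y(s):=\sT_0*S(s)-\cB\hat P_0(s),\label{M1}\\
\cK_s\hat g(0,\omega^0)&=\eta(s):=\eta_0(s)-\cK_s\hat P_0(s,\omega^0).\label{M2}
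\end{align}
By \eqref{gbound}, the functions $S(s)\in e^{-\kappa x}L^\infty_{x,\omega}$ and $\eta_0(s)\in\C$ are holomorphic for $\re s>\frac45$.

Lemma \ref{lem:mellin} applied to $LB_l=v_1\chi_l$ shows that
\[
\lambda_{i+1}(s)\hat B_{i+1}-\frac{\omega_1\fe}{s-s_0}
\]
is also holomorphic for $\re s>\frac45$. So $\hat P_0$, $y$ and $\eta$ continue analytically along $(s_0,\infty)$, with at most a simple pole at $s_0$. Let $(c_*,d_*)=(c,d_1)$ if $i=0$, and $(c_*,d_*)=(b_2,d_2)$ if $i=1$. By \eqref{modes},
\begin{equation}\label{res}
\operatorname*{Res}_{s=s_0}\hat P_0=c_*\fe-d_*\frac{\omega_1\fe}{\lambda_{i+1}(s_0)}=(c_*\Phi_1-d_*\Phi_2)\big|_{s=s_0,\ x=0}.
\end{equation}

Convolution with $\sT_0$ has norm at most $1$ on $L^2(\R_+\times\Sp)$. So for real $s>s_0$, the equation $\cW_s\phi=y(s)$ has a unique $L^2$ solution $\phi(s)$, which is real analytic in $s$. By \eqref{kbound}, $\sT_0*\cK_s$ maps $L^2$ into $\cX_0^+$. Hence $\phi(s)$ is also real analytic with values in $\cX_0^+$. It equals $\hat g$ for $s>\frac52$. By analyticity, $\phi(s)$ satisfies \eqref{M2} for all $s>s_0$.

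\smallskip
\textit{Step 3. The pole at $s_0$.} Let $s>s_0$ be close to $s_0$, and put $z=\sqrt{\Lambda(s)}>0$. By Lemma \ref{lem:one}(b) and continuity, $\pm z$ are the only roots in the strip of half-width $\gamma$. The only exponential polynomial solutions with exponent $z$ are the multiples of $\phi_z$. Indeed, a polynomial factor would force $(\omega_1\psi_z,\psi_z)=0$, whereas $z(\omega_1\psi_z,\psi_z)=(L_s\psi_z,\psi_z)>0$.

We apply Lemma \ref{lem:conv}(b) to $\zeta\phi(s)$, with the weights $0$ and $\gamma$. This gives $\phi(s)=\tilde\phi+c_1\phi_z$ with $\tilde\phi\in\cX^+_\gamma$. By \eqref{modes},
\begin{equation}\label{Veq}
\mathcal V_s(\tilde\phi,c_1,c_2)=(y(s),\eta(s)),\qquad c_2=zc_1 .
\end{equation}
By Lemma \ref{lem:V}, the triple $(\tilde\phi,c_1,c_2)$ extends meromorphically to a disc about $s_0$, with at most a simple pole at $s_0$. The first identity in \eqref{Veq} persists there, and so does $c_2^2=\Lambda c_1^2$. Since $\Lambda$ has a simple zero at $s_0$, the latter is possible only if $c_1\equiv c_2\equiv0$. Thus
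\begin{equation}\label{range}
y(s)\in\cW_s\cX_\gamma^+\qquad\text{for $s$ near $s_0$, $s\neq s_0$.}
\end{equation}
Taking residues in \eqref{Veq} and using \eqref{res}, we find
\[
\mathcal V_{s_0}\big(\operatorname{Res}\tilde\phi,\ c_*,\ -d_*\big)=0 .
\]
Hence $c_*=d_*=0$. So $c=d_1=b_2=d_2=0$. Exchanging $v_2$ and $v_3$ gives $b_3=d_3=0$.

\smallskip
\textit{Step 4. The pole at $s=1$ in sector $0$.} We now have $\hat P_0=c_0/s+b_1\omega_1/(s-1)$. So $\bar y(s)=(s-1)y(s)$ is holomorphic near $[1,2]$, and $\bar y(1)=-b_1\cB\omega_1$.

For each $s\in[1,2]$, the operator $\cW_s$ is Fredholm and injective on $\cX_\gamma^+$, by Lemmas \ref{lem:conv} and \ref{lem:one}. So near each point of $[1,2]$ it has a holomorphic left inverse $V_s$. The condition $\bar y(s)\in\cW_s\cX_\gamma^+$ is then the analytic identity $(I-\cW_sV_s)\bar y(s)=0$. It holds near $s=2$ by \eqref{range}, and therefore on all of $[1,2]$. At $s=1$ we have $L_1\omega_1=0$, so Lemma \ref{lem:one}(a) gives $b_1=0$.

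\smallskip
\textit{Step 5. Conclusion.} We return to the original function, which now has the form $h=c_0+g$. The flux $\int v_1h^2M\,\dd v$ is nonpositive at $x=0$ and tends to zero at infinity. Its derivative is $-2\int hLh\,M\,\dd v\le0$. Hence $Lh=0$, and $h$ is independent of $x$. So $h=c_0$, and $c_0=0$ by \eqref{nojump}. \qed

\subsection{Proof of Theorem \ref{thm3}(b)}

Suppose that \eqref{rigid} fails for every choice of $\e$ and $C$. Then there are solutions $F_n$, with Maxwellian data $M_n$ and jumps $j_n$, such that $|F_n-M|+|M_n-M|\le m/n$ and
\[
\theta_n:=\sup_{x,v}\frac{e^{-\kappa x}|F_n-M_n|}{m}>n\sup_{v_1=0}\frac{|j_n|}{\jv m}.
\]
Put $h_n=(F_n-M_n)/(\theta_nM)$. Then $\sup e^{-\kappa x}|h_n|/\varrho=1$, and $h_n$ has zero incoming values. Since $Q(M_n,M_n)=0$,
\[
v_1\p_xh_n+Lh_n=S_n:=M^{-1}\big[Q(Mh_n,F_n-M)+Q(M_n-M,Mh_n)\big].
\]
By \eqref{avg}, $|S_n|\lesssim n^{-1}e^{\kappa x}\jv\varrho$. At $x=0$ and $v_1=0^+$, the definition of $j_n$ reads $j_n/(\theta_nM)=Kh_n+S_n$. Hence $Kh_n(0,v)\to0$ whenever $v_1=0$.

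The functions $h_n$ satisfy \eqref{modulus} uniformly in $n$. By \eqref{avg}, Lemma \ref{lem:K}(a) and the Arzel\`a-Ascoli theorem, a subsequence of $Kh_n$ converges in $Y$, locally uniformly in $x\ge0$. Since $h_n=\sT*(Kh_n+S_n)$ and $\kappa<\gamma_*$, the functions $h_n$ then converge in $\varrho L^\infty$, locally uniformly in $x\geq0$. The limit satisfies the hypotheses of Proposition \ref{prop}, so it is zero.

Finally, $\zeta h_n=\mathcal G_{-\kappa}(\zeta S_n+v_1\zeta'h_n)$. By Lemma \ref{lem:line},
\[
1=\sup_{x,v}\frac{e^{-\kappa x}|h_n|}{\varrho}\lesssim\frac1n+\sup_{0\le x\le1}\Big\|\frac{h_n(x,\cdot)}{\varrho}\Big\|_{L^\infty_v}\to0 .
\]
This contradiction proves \eqref{rigid}. The last assertion of the theorem follows from Theorem \ref{thm2}. \qed

\appendix

\section{Proof of Lemma \ref{lem:conv}}\label{app}

We use the noncommutative Wiener lemma of Bochner-Phillips \cite{BP}. Let $\mathbf k$ be an integrable function on $\R$ with values in a unital Banach algebra. If $I-\tilde{\mathbf k}(z)$ is invertible for all imaginary $z$, then its inverse is $I+\tilde{\mathbf r}(z)$ for some integrable $\mathbf r$.

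Applied to $e^{\gamma x}\mathbf k$, this gives a kernel $\mathbf r_\gamma$ with $e^{\gamma x}\mathbf r_\gamma\in L^1$, such that $I+\mathbf r_\gamma*$ inverts $I-\mathbf k*$ on $\cX_\gamma$.

Let $\one_\pm$ denote multiplication by the indicator function of $\{\pm x>0\}$. On the half-line, $\one_+(I+\mathbf r_\gamma*)\one_+$ is a two-sided inverse up to errors that contain a factor $\one_\pm\mathbf k*\one_\mp$. These factors are compact. To see this, approximate $e^{\gamma x}\mathbf k$ in $L^1$ by finite sums of test functions times compact operators, and apply the Arzel\`a-Ascoli theorem. This proves (a).

The function $\tilde{\mathbf r}(z)=(I-\tilde{\mathbf k}(z))^{-1}-I$ is meromorphic on $\gamma\le\re z\le\gamma'$, and it tends to zero there as $|\operatorname{Im}z|\to\infty$. We shift the line in the inversion formula, after convolving with a test function. This shows that $\mathbf r_\gamma-\mathbf r_{\gamma'}$ is, up to sign, the sum of the residues of $e^{-zx}\tilde{\mathbf r}(z)$ in the strip. For $\gamma<\re z<\gamma'$, the function $e^{zx}y$ decays exponentially in both directions. So $(\mathbf r_\gamma-\mathbf r_{\gamma'})*y$ is a finite sum of terms $e^{-zx}P(x)$. The sum solves the homogeneous equation. Terms with different exponents are linearly independent, so each term solves it as well. This proves (b). \qed

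\end{document}
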